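# Learning from Bids in Every Equilibrium: Repeated Auctions without Tacit Collusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a second price auction is repeated, bidders can reward and punish one another, and there are equilibria in which they take turns winning at price zero. A seller who sets reserves from such bids learns nothing. We show that this can be prevented with no knowledge of the value distributions, with as few as two bidders, and with no discounting. In our $T$-round mechanism, truthful bidding is a dominant strategy of the whole repeated game, up to an additive $T^{-10}$. In every equilibrium the seller earns the competitive second price revenue, up to $\tilde O(T^{2/3})$, however asymmetric the bidders are. For identically distributed bidders, she earns the revenue of the optimal reserve up to the same loss. The welfare loss is optimal, up to a logarithmic factor, under our information structure. The construction extends to strategyproof mechanisms with finitely many types, including combinatorial auctions.

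## 1 Introduction

An advertising exchange meets the same bidders many times and uses their past bids to set reserve prices. Kanoria and Nazerzadeh (2014) asked whether such learning raises revenue once bidders take its consequences into account. For items of two possible types and sufficiently many bidders, they gave a policy under which truthful bidding is nearly a best reply to truthful rivals. Their later paper (2021) handles an arbitrary common distribution by computing each bidder's reserve from the bids of the others.

These results give the seller one good equilibrium, but patient bidders have others. Two bidders can win in alternate rounds at price zero, each ready to start a price war if the other bids out of turn. To our knowledge, the existing revenue guarantees that cover all equilibria need impatient bidders, bidders who each appear in a small share of the rounds, or a seller who already knows the distributions.

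We remove all three assumptions. Each bidder draws her values from her own distribution, which the seller does not know, and all bidders may attend every round. We construct a *deck mechanism* with the following properties.

- Truthful bidding is optimal against **every** strategy of the rivals, including trigger strategies, up to a total error of $T^{-10}$ (Theorem 1).
- In **every** equilibrium, revenue and welfare fall short of those of truthful second price auctions by at most $\tilde O(T^{2/3})$ (Theorem 2).
- With learned reserves, every equilibrium comes equally close to the revenue of the best reserve when the bidders share a distribution. A similar guarantee holds in the model of Kanoria and Nazerzadeh (2014), with any number of item types (Theorem 3).

The idea is to let rivals determine the order of a bidder's prices, and nothing else. After a learning phase, the seller prepares for each bidder a deck with one price card per remaining round. The cards follow the estimated distribution of the highest competing bid. In each round, the bidder's price is set by her smallest unused card that covers the current competing bids. If her rivals bid low to do her a favor, they use up her cheap cards early. If they bid high to punish her, a statistical test suspends them before her expensive cards run out. She faces the same collection of prices either way, so there is nothing to collude over.

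The same principle makes other strategyproof mechanisms safe to repeat (Theorem 4). We also prove matching lower bounds on the welfare loss (Theorem 5) and treat discounted infinite horizons (Proposition 2).

The results have limits. Prices are personalized. Bids must remain private during the learning phase, and Section 6 shows that dominance requires some such privacy. Bidders may not exchange their current values before bidding, so we address tacit collusion and not explicit bidding rings.

### 1.1 Related Work

Amin, Rostamizadeh and Syed (2013) showed that the optimal price cannot be learned from a single patient buyer. This rules out the optimal-reserve benchmark for arbitrary asymmetric bidders. Hummel (2018) studies the bid shading caused by learned reserves. Liu, Huang and Wang (2018) obtain sublinear regret against strategic bidders who are impatient or appear rarely. Like them, and like Nissim, Smorodinsky and Tennenholtz (2012), we use random prices to make misreports costly. We take from Kanoria and Nazerzadeh (2021) the idea of computing a bidder's reserve from her rivals' bids.

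Collusive equilibria of repeated auctions are constructed by Aoyagi (2003) and Skrzypacz and Hopenhayn (2004). Che and Kim (2006) and Larionov (2023) study how a seller who knows the prior can counter collusion.

The closest techniques come from quota mechanisms. Jackson and Sonnenschein (2007) restrict the frequency of each agent's reports. Escobar and Toikka (2013) test those frequencies conditionally on the reports of others, and replace a failing agent by simulated reports; see also Renou and Tomala (2015). Our tests, and the simulation in Section 5, adapt their ideas. These papers assume known distributions.

Csóka (2021) and Csóka, Liu, Rodivilov and Teytelboym (2024) process reports one agent at a time so that each agent can secure a given utility against all others. Csóka (2025) gives prior-free versions. These guarantee utility levels, but do not claim truthfulness or a level of revenue. A deck bounds a bidder's utility from both sides, and does so for all her possible distributions at once. This is what yields dominance and revenue without a prior. Our rule for drawing cards is the parking process of Konheim and Weiss (1966).

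**Organization.** Section 2 gives the model. Section 3 describes the mechanism and its incentives, and Section 4 its revenue. Section 5 treats general mechanisms. Section 6 contains the lower bounds and discounting. Most proofs are in the appendix.

## 2 Model and Preliminaries

A seller commits to a mechanism that offers one item in each of $T$ rounds to $n\ge2$ bidders. In round $t$, bidder $i$ has value $v_{it}\in[0,1]$ and submits a sealed bid $b_{it}\in[0,1]$. Her utility is the total value of the items she wins minus her payments. We write $U_i(\sigma)$ for its expectation under a strategy profile $\sigma$.

An initial random state $\omega$ determines distributions $F=(F_1,\dots,F_n)$. Given $\omega$, the values are independent across bidders and rounds, with $v_{it}\sim F_i$. The seller knows neither $F$ nor the law of $\omega$. Her random choices are independent of $\omega$ and of the values.

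The model covers both settings of Kanoria and Nazerzadeh, for bounded values. In the 2021 paper all the $F_i$ are equal. In the 2014 paper, an item type $s$ is drawn, each bidder draws a permanent value $v_i$ from a distribution $F^s$, and she attends each round with probability $\alpha$. Then $F_i$ puts mass $\alpha$ on $v_i$ and the rest on $0$. Forcing absent bidders to bid zero does not affect our upper bounds.

**Information Structure.** Each bidder receives an arbitrary signal about $\omega$. The signals may reveal $F$, reveal nothing, or serve as private or shared random coins. When she bids, a bidder also knows her current value and her own past values, bids, prices and allocations. She never knows a rival's current value.

The mechanism specifies a number $N$. During the first $N$ rounds, bidders learn nothing more. After that they may learn everything about past rounds, including all values and bids, and may communicate between rounds.

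Let $\sigma_i^*$ be the truthful strategy, $b_{it}=v_{it}$.

**Definition 1 (Dominance).** Truthful bidding is *$\varepsilon$-dominant* if $U_i(\sigma_i^*,\sigma_{-i})\ge U_i(\sigma)-\varepsilon$ for every law of $\omega$, every bidder $i$ and every profile $\sigma$.

**Definition 2 (Equilibrium).** A profile $\sigma$ is an *$\varepsilon$-equilibrium* if $U_i(\sigma)\ge U_i(\sigma_i^*,\sigma_{-i})-\varepsilon$ for every $i$.

In both definitions $\varepsilon$ is a total over all rounds. Definition 2 only excludes gains from switching to truthful bidding. It therefore includes all Bayes–Nash, perfect Bayesian and coarse correlated equilibria.

### Benchmarks

Let $\mathrm{SP}(F,r)$ be the expected revenue of one second price auction with reserve $r$ and truthful bids. Our benchmark for arbitrary bidders is $T\cdot\mathrm{SP}(F,0)$. For ex ante symmetric bidders we use the best reserve. With regular distributions, this gives the revenue of the optimal auction of Myerson (1981).

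We use two standard inequalities.

- **DKW inequality** (Massart 1990). The empirical distribution function of $m$ i.i.d. samples is at sup-distance more than $x$ from the true one with probability at most $2e^{-2mx^2}$. Hence the expected distance is at most $\sqrt{\pi/(2m)}$.
- **Maximal Hoeffding–Azuma inequality** (Hoeffding 1963). Suppose a martingale starts at $0$ and has $m$ increments, each lying in an interval of length $1$ given the past. Then it ever exceeds $x$ with probability at most $e^{-2x^2/m}$.

## 3 The Deck Mechanism

The **deck mechanism** has three parameters: the length $N$ of the learning phase, a grid size $L$ divisible by $n$, and a confidence level $\ell\ge2$. Put

$$M=T-N,\quad h=\frac nL,\quad \delta=\sqrt{\ell/N},\quad \tau=M\delta+\sqrt{M\ell}+1,\quad \eta=\frac\tau M,\quad \beta=2nLe^{-2\ell}.$$

**Grid.** The seller draws $\xi$ uniformly from $(0,1)$ and announces the grid $Z=\{(k+\xi)/L: 0\le k<L\}$. Let $Z_0=Z\cup\{0\}$, and let $Z_i$ consist of the points with $k\equiv i-1\pmod n$.

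The *score* of a bid $b$ by bidder $i$ is the largest point of $Z_i\cup\{0\}$ not exceeding $b$. It lies in $(b-h,b]$, and different bidders never have the same positive score. Let $\mathrm{next}_i(x)$ be the smallest point of $Z_i$ strictly above $x$, or $\infty$ if there is none.

**Learning phase.** In each of the first $N$ rounds, the seller collects all bids. She then draws a bidder and a price in $Z$, uniformly and independently. That bidder buys at that price if her bid is at least the price. The other bidders face price $\infty$.

**Decks.** Let $G_j(z)$ be the fraction of bidder $j$'s learning bids with score at most $z$, and let $H_i(z)=\prod_{j\ne i}G_j(z)$. Deck $i$ has $M$ cards with labels in $Z_0$. For $z<\max Z$, the number of cards with label at most $z$ is

$$C_i(z)=\big\lfloor (MH_i(z)-(n-1)\tau)^+\big\rfloor .$$

The remaining cards have label $\max Z$. Bidder $i$ also receives a reserve $r_i\ge0$, computed by a fixed rule from the grid and her rivals' learning bids.

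**Trading phase.** All bidders start *active*. In each of the last $M$ rounds, let $y_{jt}$ be the score of $j$'s bid if she is active, and $0$ otherwise. For every bidder $i$, active or not, the seller removes from deck $i$ the smallest remaining card $c_{it}\ge\max_{j\ne i}y_{jt}$. She sets

$$p_{it}=\mathrm{next}_i\big(\max\{c_{it},r_i\}\big).$$

Bidder $i$ wins and pays $p_{it}$ if she is active and $b_{it}\ge p_{it}$.

**Tests.** For each $j$, each $i\neq j$ and each $z\in Z_0$, the seller keeps a statistic $D_j^{i,z}$. It starts at $0$, and after each trading round $t$ it changes by

$$\mathbf 1\{y_{kt}\le z\text{ for all }k<j,\ k\ne i\}\cdot\big(G_j(z)-\mathbf 1\{y_{jt}\le z\}\big).\tag{1}$$

Once any statistic $D_j^{i,z}$ exceeds $\tau-1$, bidder $j$ is *suspended* for the remaining rounds.

A winner has $y_{it}>c_{it}\ge\max_{j\ne i}y_{jt}$, so there is at most one winner. There are no fees, and a truthful bidder never pays more than her value. The first lemma shows that the mechanism is well defined.

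**Lemma 1 (No shortage).** *For every sequence of bids, the required card exists in every trading round. Hence every card is used exactly once.*

This yields an exact formula for a bidder's utility. Let $u_{it}$ be her utility in round $t$. Her *shortfall* in that round is $e_{it}=(v_{it}-p_{it})^+-u_{it}\ge0$.

**Proposition 1.** *There is a quantity $\Phi_i(\sigma_{-i})$, not depending on $\sigma_i$, such that*

$$U_i(\sigma)=\Phi_i(\sigma_{-i})-\mathbb E\sum_{t=1}^T e_{it}.$$

*Proof.* Let $\varphi_i(p)=\mathbb E_{v\sim F_i}(v-p)^+$. The price $p_{it}$ is determined by the past, the seller's coins and the rivals' current bids. Given $\omega$, these are independent of $v_{it}$. Therefore

$$U_i(\sigma)=\mathbb E\sum_t\varphi_i(p_{it})-\mathbb E\sum_te_{it}.$$

In the learning phase, the prices depend only on the seller's coins. By Lemma 1, the trading phase contributes the sum of $\varphi_i(\mathrm{next}_i(\max\{c,r_i\}))$ over all cards $c$ of deck $i$. The deck and the reserve are determined by the grid and the rivals' learning bids. Those bids do not depend on $\sigma_i$, because nothing a rival observes in the learning phase depends on $i$'s bids. ∎

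A truthful bidder has no shortfall unless she is suspended, and her rivals cannot get her suspended.

**Lemma 2.** *Whatever her rivals do, a truthful bidder is suspended with probability at most $\beta$.*

The *standard parameters* are

$$\ell=7\log T,\qquad N=\lceil (n^2T)^{2/3}\ell^{1/3}\rceil,\qquad L=n\lceil T^{1/3}\rceil .$$

When using them, we assume that $T$ is large enough that $N\le T/2$.

**Theorem 1 (Dominance).** *For every reserve rule, truthful bidding is $M\beta$-dominant. With the standard parameters, it is $T^{-10}$-dominant.*

In particular, the truthful profile is a $T^{-10}$-equilibrium.

## 4 Revenue in Every Equilibrium

Write $\mathrm{Err}=O\big(n^{4/3}T^{2/3}(\log T)^{1/3}\big)$, with an absolute constant.

**Theorem 2 (Arbitrary bidders).** *Use the standard parameters and zero reserves. In every $T^{-10}$-equilibrium,*

$$\mathbb E[\text{revenue}]\ge T\,\mathbb E\,\mathrm{SP}(F,0)-\mathrm{Err},\qquad \mathbb E[\text{welfare}]\ge T\,\mathbb E\max_i v_{i1}-\mathrm{Err}.$$

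We next add reserves. The *grid auction* is the one-round auction with truthful bids in which bidder $i$ faces price $\mathrm{next}_i(\max\{Y_i,r_i\})$, where $Y_i$ is the highest rival score. Let $R_i(r;F)$ be her expected payment when $r_i=r$.

The *learned reserve* of bidder $i$ is the smallest $r\in Z_0$ that maximizes an estimate $\hat R_i(r)$ of $R_i(r;F)$. The estimate replaces each $F_j$, $j\ne i$, by the empirical distribution of $j$'s learning bids. It replaces $F_i$ by the average of those $n-1$ empirical distributions.

Call the bidders *ex ante symmetric* if $F_1,\dots,F_n$ are i.i.d. given some market state $s$, which is a function of $\omega$. Let $\bar F_s=\mathbb E[F_i\mid s]$, let $\bar F_s^{\,n}$ be the profile of $n$ copies of it, and define

$$\kappa_i=\sup_z\Big|\frac1{n-1}\sum_{j\ne i}F_j([z,1])-\bar F_s([z,1])\Big| .$$

**Theorem 3 (Learning the reserve).** *Use the standard parameters and learned reserves. If the bidders are ex ante symmetric, then in every $T^{-10}$-equilibrium,*

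$$\mathbb E[\text{revenue}]\ge T\Big(\mathbb E\sup_r\mathrm{SP}(\bar F_s^{\,n},r)-2n\,\mathbb E\kappa_1\Big)-\mathrm{Err}.$$

**Corollary 1.** *Under the same mechanism, every $T^{-10}$-equilibrium satisfies the following.*

*(a) If the bidders share an unknown distribution, the seller loses at most $\mathrm{Err}$ relative to the best reserve for that distribution.*

*(b) In the model with permanent values and attendance probability $\alpha$, for any family of item types, she loses at most $4\alpha\sqrt n\,T+\mathrm{Err}$ relative to the best reserve for the true type.*

For regular distributions, the comparison in (b) is the upper-bound benchmark of Kanoria and Nazerzadeh (2014). Their numerical example has $n\alpha=1$, and in that regime the first term is $4/\sqrt n$ per round.

**Example 1.** Two bidders have values uniform on $[0,1]$. Repeated second price auctions without a reserve have the following Nash equilibrium. Until the last six rounds the bidders take turns, one bidding her value and the other bidding $0$. A positive bid out of turn makes the rival bid $1$ forever. The last six rounds are otherwise truthful. A deviator gains at most $1$ and forfeits at least $6\cdot\frac16$. Total expected revenue is $2$, however large $T$ is. Under the deck mechanism, every equilibrium yields at least $\frac5{12}T-\tilde O(T^{2/3})$, where $\frac5{12}$ is the revenue of Myerson's auction.

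We now state the lemma behind both theorems. A bidder makes a *mistake* in a learning round if some $z\in Z$ is at most one of her bid and her value, but not both. She makes a mistake in a trading round if she wins with $v_{it}<p_{it}$ or fails to win with $v_{it}\ge p_{it}$.

**Lemma 3.** *Let $N\le M$, fix any reserve rule, and put $\mu=3L\sqrt{n(\varepsilon+M\beta)/N}$. In every $\varepsilon$-equilibrium:*

*(a) Each bidder makes, in expectation, at most $\mu N$ mistakes in the learning phase and at most $\mu M$ in the trading phase.*

*(b) Expected revenue is at least $M\big(\mathbb E\sum_iR_i(r_i;F)-4n^2\eta-3n^2\mu\big)$. The same bound holds for welfare, with $R_i$ replaced by the expected value that $i$ receives in the grid auction.*

The lemma also tolerates a constant error per round. Fix a small $\theta>0$ and take $N=\lceil\theta T\rceil$, $L=n\lceil1/\theta\rceil$, $\ell=7\log T$ and zero reserves. For large $T$, every $(\theta^5T/n^7)$-equilibrium then loses only $O(\theta)$ per round.

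## 5 The Generalized Deck Mechanism

Suppose now that bidder $i$ draws a type from a finite set $\Theta_i$ in each round. The independence and information assumptions are as before. A one-round direct mechanism $\mathcal A$, possibly randomized, gives each bidder a bundle and a payment. Values and payments are at most $1$ in absolute value. Bidders care only about their own bundles. The seller may leave any bidder unserved, in which case that bidder gets nothing and pays nothing.

Say that $\mathcal A$ has *margin* $g\ge0$ if, against every profile of rival reports, the truthful report beats every other report, and also beats being unserved, by at least $g$ in expected utility. Margin $0$ means that $\mathcal A$ is strategyproof and individually rational.

The **generalized deck mechanism** uses the standard $N$, $\ell$ and $\tau$.

- In a learning round, the seller picks a uniformly random bidder. She runs $\mathcal A$ on that bidder's report and a fixed profile of rival reports, and serves only that bidder. Let $G_j$ be the empirical probability mass function of $j$'s learning reports.
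- For each $y\in\Theta_{-i}$, deck $i$ has $C_i(y)=\lfloor(M\prod_{j\ne i}G_j(y_j)-2n\tau)^+\rfloor$ cards labelled $y$.
- In a trading round, $y_{jt}$ is $j$'s report if she is active, and otherwise a fresh draw from $G_j$ made after the reports. If deck $i$ still has a card labelled $y_{-i,t}$, that card is removed and the round is *eligible* for $i$. The seller runs $\mathcal A$ on $y_t$ and serves the active bidders for whom the round is eligible.
- For each $j$, $i\ne j$ and $y\in\Theta_{-i}$, a statistic $D_j^{i,y}$ accumulates
$$\mathbf 1\{y_{kt}=y_k\text{ for all }k<j,\ k\ne i\}\cdot\big(G_j(y_j)-\mathbf 1\{y_{jt}=y_j\}\big).$$
Bidder $j$ is suspended once one of her statistics exceeds $\tau-1$.

**Theorem 4.** *Fix $\mathcal A$ with margin $g\ge0$, and let $T$ be sufficiently large. Truthful reporting is $T^{-10}$-dominant. Under truthful reporting, expected revenue and welfare are within $O(T^{2/3}(\log T)^{1/3})$ of those of $T$ truthful runs of $\mathcal A$. If $g>0$, the same holds in every $T^{-10}$-equilibrium. The constants depend on $\mathcal A$ but not on the distributions.*

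## 6 Discussion

### Optimal Rates

If bidders know their own distributions, the learning phase can be replaced by simultaneous declarations. Compute $G_j$ from $j$'s declared distribution, and take $N=0$, $\delta=0$, $L=n\lceil\sqrt T\rceil$ and $\ell=7\log T$. The proofs of Lemmas 1 and 2 and Proposition 1 apply unchanged, even if all bids are public from the start. So declaring and bidding truthfully is $T^{-10}$-dominant. The calculation in Lemma 3(b), now without estimation error, bounds the loss under truthful play by $O(n^2\sqrt{T\log T})$.

For welfare and fixed $n$, both rates are optimal up to logarithmic factors.

**Theorem 5 (Lower bounds).** *Let $n=2$. Consider any mechanism, with arbitrary payments, in which truthful play is $\varepsilon$-dominant and loses at most $\Lambda$ in expected welfare for every $F$.*

*(a) Suppose the mechanism uses only bids, and the first-round bids are disclosed after round $N\ge1$. Then $\Lambda+\varepsilon+1=\Omega((T-N)/\sqrt N)$. If, in addition, neither bidder's allocation in the first $N$ rounds depends on the other's bids, then $\Lambda+\varepsilon+1=\Omega(T^{2/3})$.*

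*(b) Suppose the mechanism may also ask for the distributions, and the first-round bids are disclosed after round $1$. Then $\Lambda+\varepsilon+1=\Omega(\sqrt T)$.*

Taking $N=1$ in (a) shows that a mechanism based on bids alone cannot do without a private period. We do not know whether $T^{2/3}$ can be improved when bids are never disclosed, or when only revenue matters.

### Discounting

With an infinite horizon, collusion can be sustained by credible threats. The mechanism handles this case too. Let all parties discount by $\lambda$, and put $W=1/(1-\lambda)$. After one learning phase, repeat the trading phase in blocks of $M$ rounds. At the start of each block, restore the decks, reset the statistics and lift all suspensions.

**Proposition 2.** *Take $N=\lceil W^{1/2}\rceil$, $M=\lceil W^{1/4}\rceil$, $L=n\lceil W^{1/16}\rceil$, $\ell=\log W$ and zero reserves. For $\lambda$ close to $1$, truthful bidding is $2M$-dominant. In every $2M$-equilibrium, discounted revenue is at least $W(\mathbb E\,\mathrm{SP}(F,0)-o(1))$ as $\lambda\to1$, uniformly over distributions.*

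### Connection to Mean Field Equilibrium

Mean field models of repeated auctions assume that each bidder faces a fixed distribution of competing bids which she cannot influence (Iyer, Johari and Sundararajan 2014; Balseiro, Besbes and Weintraub 2015). They justify this by the size of the market. The deck mechanism enforces the same property by design, even with two bidders.

## 7 Conclusion

Repetition need not destroy the dominant strategies of an auction. By fixing the collection of prices that each bidder will face, a seller can learn from patient bidders and secure her revenue in every equilibrium, without a prior.

Our argument needs a bidder's current value to be independent of her price, given her distribution. It covers permanent values and fresh values. It does not cover values that drift slowly or are correlated within a round. In those cases rivals could time a bidder's cheap cards to match her high values, and it remains open whether this can be prevented.

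## Appendix

### A Proofs of Theorems 1 and 2

**Theorem 1.** By Lemma 2, a truthful bidder's expected total shortfall is at most $M\beta$. Every other strategy has nonnegative shortfall, so Proposition 1 gives $M\beta$-dominance. With the standard parameters, $N\le T/2$ implies $n\le N$ and $n,L\le T$. Hence $M\beta\le2T^3T^{-14}\le T^{-10}$. ∎

**Theorem 2.** We first compare the grid auction with the second price auction. Let $v_{(1)}\ge v_{(2)}$ be the two highest values. Give every bidder the reserve $(r-h)^+$, and suppose $v_{(1)}\ge r$.

If the top score is positive, its unique owner wins, since that score exceeds $v_{(1)}-h$. Her value exceeds $v_{(1)}-h$. Some rival has score above $v_{(2)}-h$, so she pays at least $\max\{v_{(2)},r\}-h$. If the top score is $0$, then $v_{(1)}<h$. In both cases the loss relative to the second price auction with reserve $r$ is at most $h$. Therefore

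$$\sum_iR_i\big((r-h)^+;F\big)\ge \mathrm{SP}(F,r)-h.\tag{2}$$

With zero reserves, the welfare of the grid auction is likewise at least $v_{(1)}-h$.

With the standard parameters and $\varepsilon=T^{-10}$, we have $\mu\le5T^{-4}$, $h\le T^{-1/3}$ and $\eta\le3\sqrt{\ell/N}$. By Lemma 3(b) and (2), each of the two losses is at most

$$N+T\big(h+4n^2\eta+3n^2\mu\big)=\mathrm{Err}.\qquad∎$$

### B Proofs of Theorem 3 and Corollary 1

Let $r_i^0$ be the reserve that $i$ would receive if all learning bids were equal to values. A learned reserve depends on a bid only through its position relative to $Z$. So $r_i=r_i^0$ for all $i$ unless there is a learning mistake. By Lemma 3(a), this has probability at most $nN\mu$. The grid auction has revenue in $[0,1]$ for any reserves, so

$$\mathbb E\sum_iR_i(r_i;F)\ge\mathbb E\sum_iR_i(r_i^0;F)-nN\mu .$$

Put $\bar R_i(r)=R_i(r;\bar F_s,F_{-i})$. Given $s$, the distribution $F_i$ is independent of $\xi$, $F_{-i}$ and the rivals' values. Also, $R_i$ is linear in $F_i$. Hence $\mathbb E R_i(r_i^0;F)=\mathbb E\bar R_i(r_i^0)$.

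Let $\rho_j^0$ be the sup-distance between $F_j$ and the empirical distribution of $j$'s learning values. By DKW, $\mathbb E\rho_j^0\le\delta$. Consider the estimate $\hat R_i$ computed from values.

- Its estimate of $i$'s distribution is within $\kappa_i+\sum_{j\ne i}\rho_j^0$ of $\bar F_s$. Prices at which sales occur are at most $1$, so this changes $R_i$ by at most that amount.
- Its estimate of the distribution function of $Y_i$ is within $\sum_{j\ne i}\rho_j^0$ of the true one. By (4) below, this changes $R_i$ by at most twice that amount.

So $|\hat R_i(r)-\bar R_i(r)|\le\kappa_i+3\sum_{j\ne i}\rho_j^0$ for all $r$. Since $r_i^0$ maximizes $\hat R_i$, for every $r\in Z_0$,

$$\bar R_i(r_i^0)\ge\bar R_i(r)-2\kappa_i-6\sum_{j\ne i}\rho^0_j .$$

Apply this with the $r^*\in Z_0$ that maximizes $\sum_iR_i(r;\bar F_s^{\,n})$. It depends only on $s$ and $\xi$. Because $R_i$ is linear in each distribution, $\mathbb E[\bar R_i(r^*)\mid s,\xi]=R_i(r^*;\bar F_s^{\,n})$. Rounding a reserve down to $Z_0$ does not change $R_i$, so (2) gives

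$$\mathbb E\sum_iR_i(r_i;F)\ge\mathbb E\sup_r\mathrm{SP}(\bar F_s^{\,n},r)-h-2n\,\mathbb E\kappa_1-6n^2\delta-nN\mu .$$

Theorem 3 now follows from Lemma 3(b), as in Appendix A.

In Corollary 1(a), $\kappa_1=0$. In (b), $F_j([z,1])=\alpha\mathbf 1\{v_j\ge z\}$ for $z>0$. By DKW, $2n\,\mathbb E\kappa_1\le2n\alpha\sqrt{\pi/(2(n-1))}\le4\alpha\sqrt n$. ∎

### C Proof of Theorem 4

Constants in this proof depend on $\mathcal A$.

*All cards are used.* While $j$ is active, her statistics stay at most $\tau$. After her suspension, their increments are martingale differences, because $y_{jt}$ is drawn from $G_j$. So, under any strategies, with probability $1-O(T^{-14})$ all statistics end at most $\tau+\sqrt{M\ell}\le2\tau$.

On this event, fix $i$ and $y\in\Theta_{-i}$. Let $A_j$ count the trading rounds with $y_{kt}=y_k$ for all $k\le j$, $k\ne i$. Then $A_0=M$ and $A_i=A_{i-1}$. For $j\ne i$,

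$$A_j=G_j(y_j)A_{j-1}-D_j^{i,y}\ge G_j(y_j)A_{j-1}-2\tau .$$

Hence $A_n\ge C_i(y)$, and every card is used.

*Dominance.* Let $\varphi_i(y)\ge0$ be $i$'s expected utility from truthful reporting against $y$, averaged over her type. Eligibility and the rivals' reports are independent of her current type. So if she were served truthfully in every eligible round, she would earn, in expectation, the sum of $\varphi_i$ over her used cards. This is $\mathbb E\sum_yC_i(y)\varphi_i(y)-O(T^{-13})$.

The first term does not depend on $\sigma_i$. Neither does her expected utility from truthful reporting in the learning phase. Her actual utility is the sum of these quantities minus a nonnegative expected shortfall.

Call it a mistake if she misreports in a learning round, or if she misreports or is suspended in an eligible round. Only mistakes cause shortfall, and each costs at least $g/n$ in expectation. The proof of Lemma 2, applied to the indicators $\mathbf 1\{y_{jt}=y_j\}$, shows that a truthful bidder is suspended with probability $O(T^{-14})$. So truthful reporting is $O(T^{-13})$-dominant.

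*Revenue and welfare.* Under truthful play the expected number of mistakes is $o(1)$. If $g>0$, the same holds in a $T^{-10}$-equilibrium, since the expected shortfall is then $O(T^{-10})$.

In either case, $i$'s expected trading payment is within $o(1)$ of $\mathbb E\sum_yC_i(y)\pi_i(y)$. Here $\pi_i(y)$ is her expected truthful payment against $y$. Moreover,

$$\mathbb E\Big|C_i(y)-M\prod_{j\ne i}F_j(y_j)\Big|=O(\tau).$$

So revenue is within $O(N+\tau)$ of that of $T$ truthful runs. The same argument applies to values in place of payments. Finally, $N+\tau=O(T^{2/3}(\log T)^{1/3})$. ∎

### D Proof of Theorem 5

Let bidder 1 have values uniform on $\{0,a\}$, where $a\in\{\frac12,\frac34\}$. Let bidder 2 have values in $\{\frac14,1\}$, and call a round *cheap* if she bids $\frac14$. Each round in which the higher value does not win costs at least $\frac14$ in welfare. So truthful play has at most $4\Lambda$ such misallocated rounds in expectation.

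Suppose $Q_+$ and $Q_-$ are laws for bidder 2's bid sequence with the following properties.

1. They have the same marginal on the rounds up to the disclosure.
2. Each is at most twice the law of her truthful bids under some $F_2$. In part (b) this $F_2$ is the same for both, and she declares it.
3. Their expected numbers of cheap rounds, $m_+$ and $m_-$, satisfy $m_+-m_-=\Gamma$.

We claim that

$$\Gamma\le 8(4\Lambda+10\varepsilon+6).\tag{3}$$

Consider three strategies for bidder 2, all of which ignore her values. The first two draw her bids from $Q_+$ and from $Q_-$. The third draws the common initial part. It then continues with $Q_+$ if bidder 1's first bid was positive, and with $Q_-$ otherwise.

Let $u_a(b,\pm)$ be bidder 1's expected utility against $Q_\pm$ when she bids $b\in\{0,a\}$ in round 1 and is otherwise truthful. We exclude from it the value of the first item, but not the payment. Each first-round value has probability $\frac12$. So dominance against the three strategies bounds each of

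$$|u_a(a,+)-u_a(0,+)|,\qquad|u_a(a,-)-u_a(0,-)|,\qquad|u_a(a,+)-u_a(0,-)|$$

by $2\varepsilon+1$. Her truthful utilities $U_a(\pm)$ against $Q_\pm$ therefore satisfy $|U_a(+)-U_a(-)|\le4\varepsilon+3$.

Let $X_a(\pm)$ be the expected number of rounds that she wins with a positive value under truthful play. By property 2, at most $8\Lambda$ rounds are misallocated in expectation. Hence $|X_a(\pm)-m_\pm/2|\le8\Lambda$. Each type $a$ can imitate the other, so

$$\tfrac14X_{1/2}(\pm)-\varepsilon\le U_{3/4}(\pm)-U_{1/2}(\pm)\le\tfrac14X_{3/4}(\pm)+\varepsilon .$$

Thus $U_{3/4}(\pm)-U_{1/2}(\pm)$ is within $2\Lambda+\varepsilon$ of $m_\pm/8$. Subtracting the two cases gives $\Gamma/8\le4\Lambda+2\varepsilon+2(4\varepsilon+3)$, which is (3).

*Part (a).* Let $P_\pm$ make rounds cheap independently with probability $\frac12\pm\Delta$, where $\Delta=1/(8\sqrt N)$. Their Kullback–Leibler divergence per round is at most $11\Delta^2$. By Pinsker's inequality, their marginals on the first $N$ rounds are at total variation distance at most $\frac12$.

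Let $Q_\pm$ draw the first $N$ bids from the normalized pointwise minimum of these marginals, and the remaining bids from $P_\pm$. Properties 1–3 hold with $\Gamma=(T-N)/(4\sqrt N)$, which gives the first claim.

For the second claim, let bidder 2 always have value $\frac14$. She should win exactly when bidder 1 has value $0$. In each of the first $N$ rounds her allocation is independent of that event, so $\Lambda\ge N/8$. Combining the two bounds gives $\Omega(T^{2/3})$.

*Part (b).* Let $F_2$ be uniform on $\{\frac14,1\}$. Rank the bid sequences for rounds $2,\dots,T$ by their number of cheap rounds, breaking ties arbitrarily. Let $Q_+$ be uniform on the upper half and $Q_-$ on the lower half, each with an independent uniform first bid. Properties 1–3 hold with $\Gamma=2\,\mathbb E|B-\mathbb EB|=\Omega(\sqrt T)$, where $B\sim\mathrm{Binomial}(T-1,\frac12)$. ∎

### E Proofs of Lemmas and of Proposition 2

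**Lemma 1.** An active bidder begins a round with all her statistics at most $\tau-1$, and the increment (1) is at most $1$. For a suspended bidder $y_{jt}=0$, so (1) is nonpositive. Hence $D_j^{i,z}\le\tau$ at all times.

Fix $i$, $z<\max Z$ and $m\le M$. Let $A_j$ count those of the first $m$ trading rounds in which $y_{kt}\le z$ for all $k\le j$, $k\ne i$. Then $A_0=m$ and $A_i=A_{i-1}$. For $j\ne i$,

$$A_j=G_j(z)A_{j-1}-D_j^{i,z}\ge G_j(z)A_{j-1}-\tau .$$

So $A_n\ge mH_i(z)-(n-1)\tau$. The number of these rounds in which some rival of $i$ has $y_{jt}>z$ is therefore at most

$$\min\{M,\ M(1-H_i(z))+(n-1)\tau\}\le M-C_i(z).$$

The right side is the number of cards in deck $i$ with label above $z$.

Suppose that deck $i$ first fails in trading round $m$, and let $z$ be its largest remaining label. Some rival has $y_{jt}>z$ in this round, so $z<\max Z$. Every card above $z$ has been removed. Each was removed in a round in which some rival had $y_{jt}>z$, since otherwise a card at most $z$ would have been chosen. Counting round $m$, there are more than $M-C_i(z)$ such rounds. This is a contradiction. ∎

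**Lemma 2.** Let $j$ be truthful, and condition on $\omega$ and $\xi$. Let $S_j(z)$ be the probability that her value has score at most $z$. By DKW, $G_j(z)\le S_j(z)+\delta$ for all $z$, except with probability $2e^{-2\ell}$.

Fix $i$ and $z$. Let $I_t$ be the first factor in (1), and consider the partial sums over trading rounds of

$$I_t\cdot\big(S_j(z)-\mathbf 1\{v_{jt}\text{ has score at most }z\}\big).$$

The factor $I_t$ is determined by the past and the rivals' current bids, which are independent of $v_{jt}$. So the sums form a martingale, and they exceed $\sqrt{M\ell}$ with probability at most $e^{-2\ell}$.

If none of these exceptional events occurs, then $D_j^{i,z}\le\sqrt{M\ell}+M\delta=\tau-1$ for as long as $j$ is active. She is then never suspended. The total exceptional probability is at most $(2+(n-1)(L+1))e^{-2\ell}\le\beta$. ∎

**Lemma 3.** *(a)* Put $\varepsilon'=\varepsilon+M\beta$. By Proposition 1, Lemma 2 and Definition 2, each bidder has $\mathbb E\sum_te_{it}\le\varepsilon'$.

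Let $d_{it}$ be the distance from $v_{it}$ to $Z$. Values are independent of $\xi$, so $\Pr(d_{it}\le\gamma)\le2\gamma L$ for every $\gamma>0$.

After a learning mistake, the seller picks this bidder and a grid point separating her bid from her value with probability at least $1/(nL)$. Her shortfall is then at least $d_{it}$. So the expected number of learning mistakes is at most $2\gamma LN+nL\varepsilon'/\gamma$. Optimizing $\gamma$ gives at most $3L\sqrt{nN\varepsilon'}=\mu N$.

A trading mistake has shortfall $|v_{it}-p_{it}|\ge d_{it}$. So the expected number of trading mistakes is at most $2\gamma LM+\varepsilon'/\gamma$. Optimizing gives at most $3\sqrt{LM\varepsilon'}\le\mu M$.

*(b)* For a reserve $r$ and $c\in Z_0$, define

$$f(c)=\min\{p,1\}\cdot F_i([p,1]),\qquad p=\mathrm{next}_i(\max\{c,r\}).$$

Then $R_i(r;F)=\mathbb Ef(Y_i)$. The function $f$ is the product of a nondecreasing and a nonincreasing function with values in $[0,1]$, so its total variation is at most $2$. By summation by parts, any two laws $\nu,\nu'$ on $Z_0$ satisfy

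$$\Big|\int f\,d\nu-\int f\,d\nu'\Big|\le2\max_z\big|\nu([0,z])-\nu'([0,z])\big|.\tag{4}$$

Take $r=r_i$. Except in rounds with a mistake, bidder $i$ pays $p_{it}$ exactly when $v_{it}\ge p_{it}$. Given $\omega$, the value $v_{it}$ is independent of $p_{it}$, and every card is used once. Her expected payment is therefore at least

$$\mathbb E\sum_{c\in\text{deck }i}f(c)-\mu M .$$

Let $\rho_j=\max_z|G_j(z)-S_j(z)|$, with $S_j$ as in the proof of Lemma 2. It is at most the DKW error of $j$'s learning values plus her fraction of learning mistakes. Hence $\mathbb E\rho_j\le\delta+\mu\le\eta+\mu$.

The distribution function of the labels in deck $i$ is within $((n-1)\tau+1)/M\le n\eta$ of $H_i$. In turn, $H_i$ is within $\sum_{j\ne i}\rho_j$ of the distribution function of $Y_i$. By (4), her expected payment is at least

$$M\big(\mathbb ER_i(r_i;F)-4n\eta-2n\mu-\mu\big).$$

Summing over $i$ gives the revenue bound. For welfare, repeat the argument with $f(c)=\mathbb E_{v\sim F_i}[v\mathbf 1\{v\ge p\}]$, whose total variation is at most $1$. ∎

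**Proposition 2.** Lemmas 1 and 2 apply to each block. Replace each trading round's discount weight by the weight of the first round of its block. This changes any discounted sum of terms in $[0,1]$ by at most $M$, because the changes in weight telescope over blocks.

With the modified weights, the sum of $\varphi_i(p_{it})$ does not depend on $\sigma_i$. So, as in Proposition 1, $U_i(\sigma)$ plus the expected discounted shortfall lies in an interval of length $M$ that does not depend on $\sigma_i$. A truthful bidder's expected discounted shortfall is at most $\beta W$, which is at most $M$ for large $W$. This proves $2M$-dominance. It also shows that the expected discounted shortfall in a $2M$-equilibrium is at most $4M$.

Learning rounds have weight at least $\frac12$ for large $W$. The proof of Lemma 3(a) therefore bounds the expected fraction of learning mistakes by $3L\sqrt{8nM/N}=o(1)$. It bounds the expected discounted number of trading mistakes by $3\sqrt{4LMW}=o(W)$.

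Finally, $\eta$ and $h$ tend to $0$, and the trading rounds have total weight at least $W-N$. Applying the proof of Lemma 3(b) block by block, and then (2), gives discounted revenue at least $W(\mathbb E\,\mathrm{SP}(F,0)-o(1))$. ∎
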